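\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Trop}{\mathcal{T}}
\newcommand{\ted}{\mathfrak{t}}
\newcommand{\one}{\R\!\cdot\!\mathbf{1}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}

\title{Every anticanonical tropical cubic surface has exactly 27 lines}
\author{Claude}
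\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 45 tritangent planes of a smooth cubic surface embed it in $\PP^{44}$.
Cueto and Deopurkar proved, with computer assistance and under genericity
hypotheses, that the resulting tropical surface contains exactly 27 tropical
lines. We give a short proof by hand, based on the Cayley--Salmon equations
and the fact that a cubic surface has no nine pairwise skew lines. The proof
applies to all smooth cubics in all characteristics. In particular, the extra
lines previously reported at the apex of the Naruki fan do not lie on the
tropical surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Enumerative statements need not survive tropicalization, and the 27 lines of
Cayley and Salmon~\cite{Cay} are a well-known example. Vigeland~\cite{Vig}
found smooth tropical cubic surfaces in $\TP^3$ carrying infinite families of
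tropical lines, and Panizzut and Vigeland~\cite{PV} classified the positions
that lines can take on general smooth tropical cubics. Other coordinates
behave better. In the intrinsic tropicalization studied by Ren, Shaw and
Sturmfels~\cite{RSS}, the classical lines appear as 27 trees at infinity.

Cueto and Deopurkar~\cite{CD} recovered the classical count by means of the
\emph{anticanonical embedding} $X\subset\PP^{44}$, whose coordinates are the
equations of the 45 tritangent planes of a smooth cubic $X\subset \PP^3$.
Their main result~\cite[Theorems 1.1 and 7.1]{CD} says that the
tropicalization $\Trop X\subset\TP^{44}$ contains exactly 27 tropical lines,
under three hypotheses. Neither the ground field nor its residue field has
characteristic 2 or 3; no three lines of $X$ are concurrent (that is, $X$ has
no \emph{Eckardt points}); and $X$ does not map to the apex of the tropical
moduli space, the \emph{Naruki fan}. The purpose of this paper is to give an
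elementary proof, which needs none of these hypotheses.

In all that follows, $\KK$ is an algebraically closed field with a
non-Archimedean valuation $\val\colon\KK\to\R\cup\{\infty\}$. The valuation
may be trivial, and both characteristics are arbitrary.

\begin{theorem}\label{thm:main}
Let $X$ be any smooth cubic surface over $\KK$, anticanonically embedded in
$\PP^{44}$. Then $\Trop X$ contains exactly 27 tropical lines. They are the
tropicalizations of the 27 lines of $X$, and they lie in the boundary of
$\TP^{44}$.
\end{theorem}

Since Theorem~\ref{thm:main} covers the apex of the Naruki fan, it
contradicts the assertion in~\cite[Theorem 1.2 and Corollary 9.2]{CD} that
the stable tropical surface at the apex contains 27 further lines.
Example~\ref{ex:apex} checks directly that those tropical lines are not
contained in $\Trop X$.

The proof in~\cite{CD} first reduces the problem to 27 candidate lines. It
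then writes their leaves in terms of functions on the moduli space, and
excludes each candidate over each of 23 classes of cones by a computer search
for a tropically non-singular minor. We work with one surface, and look at the
\emph{directions} of the legs of a tropical line rather than the positions of
its leaves. If a tropical line in $\Trop X$ meets the interior, each of its
legs ends at the tropicalization of a point lying on some line of $X$. A
Cayley--Salmon equation shows that this point lies on only one line. The legs
then single out nine pairwise skew lines of $X$, too many for a Picard group
of rank seven.

The ingredients have the following origins. The idea of comparing the
partition defined by the legs with the incidences among the 27 lines is taken
from~\cite[Section 6]{CD}. The Cayley--Salmon equations and the bound on skew
lines are classical. The equations appear as cubic binomials
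in~\cite[Theorem 3.5]{CD} and are surveyed by Hahn, Lamboglia and
Vargas~\cite{HLV}, who suggest studying them tropically. That binomial
equations restrict the legs of a tropical line was used by
Lamboglia~\cite[Section 4]{Lam} for toric varieties, building on work of
Ilten and Zotine~\cite{IZ}. Our contribution is to observe that this
restriction settles the problem for cubic surfaces. No result of these papers
is used in the proof.

Sections~\ref{sec:cubics} and~\ref{sec:lines} collect standard facts on cubic
surfaces and on tropical lines. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. Section~\ref{sec:apex}, which is not needed for the
proof, explains the discrepancy at the apex.

\section{The anticanonical embedding and the Cayley--Salmon equations}
\label{sec:cubics}

In this section, we recall the configuration of lines on a smooth cubic
surface $X\subset\PP^3$. We refer to~\cite[Section V.4]{Har}
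and~\cite[Chapter IV]{Man}, both of which allow any characteristic.

The surface $X$ is the blow-up of $\PP^2$ at six points, so $\Pic X$ has rank
seven. It contains exactly 27 lines, each of self-intersection $-1$. They are
denoted $E_i$, $G_i$ and $F_{ij}=F_{ji}$, for distinct
$i,j\in\{1,\dots,6\}$. A \emph{triangle} is a set of three lines that meet
pairwise; we allow them to be concurrent. The set $\ted$ of triangles has
$30+15=45$ elements:
\[
x_{ij}=\{E_i,F_{ij},G_j\}\quad (i\neq j),\qquad
y_{ijklmn}=\{F_{ij},F_{kl},F_{mn}\}\quad
(\{i,j,k,l,m,n\}=\{1,\dots,6\}).
\]
They have the following properties.
\begin{enumerate}[(i)]
\item Two distinct lines that meet belong to a unique triangle.
\item For each line $L$, the set $\ted_L$ of triangles containing $L$ has
  five elements.
\item The sum of the three lines of a triangle $t$ is the divisor cut out on
  $X$ by a plane $\{h_t=0\}$.
\end{enumerate}

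We fix the linear forms $h_t$, with any scaling. The five planes indexed by
$\ted_L$ are distinct, so their intersection is $L$. As $X$ contains skew
lines, the 45 planes have no common point. Hence $(h_t)_{t\in\ted}$ defines a
linear embedding $\PP^3\hookrightarrow\PP^{44}$, and its restriction to $X$
is the \emph{anticanonical embedding}. By (iii), the set of coordinates
vanishing at a point $p\in X$ is
\begin{equation}\label{eq:Z}
Z(p):=\{t\in\ted : h_t(p)=0\}=\bigcup_{L\ni p}\ted_L ,
\end{equation}
where $L$ runs over the lines of $X$ through $p$.

The only equations of $X$ that we need are the \emph{Cayley--Salmon
equations} below. The arrays defining them are known as Steiner's trihedral
pairs (see~\cite{HLV}).

\begin{lemma}\label{lm:CS}
Every triangle is the first row of a $3\times 3$ array of nine distinct lines
whose rows $r_1,r_2,r_3$ and columns $c_1,c_2,c_3$ are all triangles. For
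each such array there is $\kappa\in\KK^*$ with
\begin{equation}\label{eq:CS}
h_{r_1}h_{r_2}h_{r_3}=\kappa\, h_{c_1}h_{c_2}h_{c_3}\qquad\text{on } X.
\end{equation}
\end{lemma}

\begin{proof}
For $x_{ij}$, choose $k\notin\{i,j\}$ and take the first array below. For
$y_{ijklmn}$, take the second.
\[
\begin{pmatrix}
E_i & F_{ij} & G_j\\
G_k & E_j & F_{jk}\\
F_{ik} & G_i & E_k
\end{pmatrix}
\qquad\qquad
\begin{pmatrix}
F_{ij} & F_{kl} & F_{mn}\\
F_{kn} & F_{mj} & F_{il}\\
F_{ml} & F_{in} & F_{kj}
\end{pmatrix}
\]
By (iii), both products in~\eqref{eq:CS} cut out the sum of the nine lines.
Their quotient is thus a rational function on $X$ without zeros or poles,
that is, a non-zero constant.
\end{proof}

\section{Tropical lines in \texorpdfstring{$\TP^{n-1}$}{tropical projective space}}
\label{sec:lines}

In this section, we fix our tropical conventions. Write $[n]=\{1,\dots,n\}$.
Tropical projective space $\TP^{n-1}$ is the quotient of
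$(\R\cup\{\infty\})^n\smallsetminus\{(\infty,\dots,\infty)\}$ by $\one$. The
points whose finite coordinates are exactly those in a given set
$S\subset[n]$ form a stratum $\R^S/\one$. The stratum with $S=[n]$ is the
\emph{interior}, and the others make up the \emph{boundary}. For
$B\subset[n]$ we set $e_B=\sum_{i\in B}e_i$.

Let $\KK'$ be an algebraically closed valued extension of $\KK$ with value
group $\R$. The tropicalization of a closed subvariety $Y\subset\PP^{n-1}$ is
\[
\Trop Y=\{\trop(p): p\in Y(\KK')\},\qquad\text{where }
\trop(p)=(\val(p_1),\dots,\val(p_n)).
\]
This set is closed, is independent of $\KK'$, and agrees with the other usual
definitions; see~\cite[Sections 3.2 and 6.2]{MS} and~\cite{Pay}. Extending
scalars does not change the configuration of lines on a cubic surface, so
from now on we assume $\KK=\KK'$.

We use the same notion of tropical line as~\cite[Definition 5.1]{CD}.

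\begin{definition}\label{def:line}
A \emph{tropical line with support $S$} is the closure $\Gamma\subset\TP^{n-1}$
of a balanced metric tree $\Gamma^\circ\subset\R^S/\one$ whose unbounded
edges, or \emph{legs}, have directions $e_{B_1},\dots,e_{B_m}$ for a partition
$S=B_1\sqcup\dots\sqcup B_m$ into $m\geq 2$ non-empty \emph{blocks}.
\end{definition}

A leg $w+\R_{\geq0}\,e_B$ converges to a point of $\Gamma$, its \emph{leaf},
whose finite coordinates are exactly those in $S\smallsetminus B$. The
tropicalization of a line $\ell\subset\PP^{n-1}$ is a tropical line, and its
support is the set of coordinates that do not vanish identically on $\ell$;
see~\cite{SS} and~\cite[Chapter 4]{MS}.

\begin{lemma}\label{lm:nested}
If $\Gamma_1\subset\Gamma_2$ are tropical lines with the same support, then
$\Gamma_1=\Gamma_2$.
\end{lemma}

\begin{proof}
Each leg of $\Gamma_1$ eventually runs along a leg of $\Gamma_2$, so each
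block of $\Gamma_1$ is a block of $\Gamma_2$. Both families of blocks
partition the same set, so they coincide. Therefore $\Gamma_1^\circ$ contains
an unbounded part of every leg of $\Gamma_2^\circ$. Being connected, it
contains every path in the tree $\Gamma_2^\circ$ between two of these parts.
This accounts for all of $\Gamma_2^\circ$, because a balanced tree has no
vertex of valence one.
\end{proof}

\section{Ruling out extra tropical lines}\label{sec:proof}

In this section, we prove the main theorem, treating the interior and the
boundary separately. Coordinates on $\TP^{44}$ are indexed by $\ted$. For
$p\in X$, the infinite coordinates of $\trop(p)$ are those in $Z(p)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each line $L$ of $X$, the set $\Trop L\subset\Trop X$ is a tropical line
with support $\ted\smallsetminus\ted_L$, so it lies in the boundary. These 27
tropical lines are distinct, since $\ted_L$ determines $L$.
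Propositions~\ref{pr:interior} and~\ref{pr:boundary} below show that there
are no others.
\end{proof}

\begin{proposition}\label{pr:interior}
No tropical line contained in $\Trop X$ meets the interior of $\TP^{44}$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma\subset\Trop X$ is a tropical line with support $\ted$,
and let $w+\R_{\geq0}\,e_B$ be one of its legs. The leaf of this leg equals
$\trop(p)$ for some $p\in X$, and comparing infinite coordinates gives
$B=Z(p)$. Since $B$ is non-empty, $p$ lies on a line of $X$. We claim that it
lies on only one.

Assume that $p$ lies on two lines, and let $r_1$ be the unique triangle
containing them. Any other line through $p$ meets both, so it also belongs to
$r_1$. Complete $r_1$ to an array as in Lemma~\ref{lm:CS}. The lines through
$p$ occupy two or three entries of the first row, and no other entries.
By~\eqref{eq:Z}, the set $B$ contains exactly one row of the array and at
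least two columns. Hence the linear form
\[
\varphi(u)=u_{r_1}+u_{r_2}+u_{r_3}-u_{c_1}-u_{c_2}-u_{c_3}
\]
on $\R^{\ted}/\one$ satisfies $\varphi(e_B)\leq-1$, so it is not constant on
the leg. But by~\eqref{eq:CS}, $\varphi$ takes the value $\val(\kappa)$ at
every point of $\Trop X$ with finite coordinates. This proves the claim.

Thus every block of $\Gamma$ is a five-element set $\ted_L$. The blocks
partition the 45 triangles, so there are nine of them, say
$\ted_{L_1},\dots,\ted_{L_9}$. As the blocks are disjoint, no triangle
contains two of the lines $L_1,\dots,L_9$, and by (i) these lines are
pairwise skew. Their intersection matrix is minus the identity, so their
classes in $\Pic X$ are linearly independent. This is impossible, since
$\Pic X$ has rank seven.
\end{proof}

\begin{proposition}\label{pr:boundary}
Every tropical line $\Gamma\subset\Trop X$ in the boundary of $\TP^{44}$
equals $\Trop L$ for some line $L$ of $X$.
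\end{proposition}

\begin{proof}
Let $\ted\smallsetminus Z$ be the support of $\Gamma$, so that
$Z\neq\emptyset$, and let $P=\{p\in X:\trop(p)\in\Gamma^\circ\}$. Every
$p\in P$ has $Z(p)=Z$, and hence lies on a line of $X$. The set $P$ is
infinite because it maps onto $\Gamma^\circ$, whereas only finitely many
points of $X$ lie on two or more lines. So some $p\in P$ lies on exactly one
line $L$, and $Z=\ted_L$ by~\eqref{eq:Z}. It follows that all of $P$ lies in
the five planes indexed by $\ted_L$, that is, $P\subset L$. Therefore
$\Gamma\subset\Trop L$. These two tropical lines have the same support, so
they are equal by Lemma~\ref{lm:nested}.
\end{proof}

\section{The apex of the Naruki fan}\label{sec:apex}

We close by examining the 27 additional tropical lines proposed
in~\cite[Section 9]{CD}. There is one for each line $E$ of $X$. It is a star
with five legs, having a block $\ted_L\cup\ted_{L'}$ for each of the five
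triangles $\{E,L,L'\}$ containing $E$.

\begin{example}\label{ex:apex}
After relabeling the lines, we may take $E=E_1$. The triangle
$\{E_1,F_{12},G_2\}$ gives the block
\[
B=\ted_{F_{12}}\cup\ted_{G_2}
=\{x_{12},\,x_{21},\,x_{32},\,x_{42},\,x_{52},\,x_{62},\,
y_{123456},\,y_{123546},\,y_{123645}\}.
\]
Name each coordinate after its triangle. The first array in the proof of
Lemma~\ref{lm:CS}, with $(i,j,k)=(1,2,3)$, yields
\[
x_{12}\,x_{23}\,x_{31}=\kappa\;x_{13}\,x_{21}\,x_{32}.
\]
Up to rescaling coordinates, this is the binomial displayed
in~\cite[Theorem 3.5]{CD}. The block $B$ contains one variable from the left
side and two from the right. Along a leg with direction $e_B$, the valuations
of the two sides therefore grow with slopes $1$ and $2$. So at most one
finite point of this leg lies in $\Trop X$, wherever the star is centered.
\end{example}

\begin{remark}\label{rm:apex}
The proof of~\cite[Corollary 9.2]{CD} infers that the stars lie in $\Trop X$
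from the description of the stable surface at the apex as the cone over the
intersection graph of the 27 lines. The edge $\{F_{12},G_2\}$ of this graph
gives the cone spanned by $e_{\ted_{F_{12}}}$ and $e_{\ted_{G_2}}$. Because
the triangle $x_{12}$ contains both lines, the sum of these vectors is
$e_B+e_{x_{12}}$ rather than $e_B$. The rays spanned by $e_B+e_{x_{12}}$ and
by $e_B$ have the same limit in $\TP^{44}$, but only the first lies in
$\Trop X$. So the leaves of the star belong to $\Trop X$, while its legs do
not. In particular, Theorem~\ref{thm:main} is consistent with the criterion
for collinearity of these leaves in~\cite[Theorem 9.1]{CD}, and with the
upper bound and the non-realizability statements in~\cite[Theorem 1.2]{CD}.
\end{remark}

\end{document}
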